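# A short proof that minimal planes are unstable in 4-manifolds with positive isotropic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin Li proved that a complete orientable 4-manifold with uniformly positive isotropic curvature contains no stable minimal surface uniformly conformally equivalent to $\mathbb C$. We give a short proof that solves one $\bar\partial$-equation in unweighted $L^2$ and applies one cutoff. The proof also shows that completeness, orientability and both uniformity hypotheses are unnecessary.

## 1. Introduction

Let $M$ be a Riemannian manifold. Extend its metric and curvature tensor $R$ complex multilinearly, with the sign convention that $R(X,Y,X,Y)$ is the sectional curvature for real orthonormal $X,Y$. For $v,w\in T_pM\otimes\mathbb C$, put
$$K(v,w)=R(v,w,\bar v,\bar w).$$
The manifold has *positive complex sectional curvature* if $K(v,w)>0$ for all linearly independent $v,w$. It has *positive isotropic curvature* (PIC) if this holds whenever $v,w$ span an isotropic plane, that is, a plane on which the complex bilinear metric vanishes. A minimal immersion is *stable* if the second variation of area is nonnegative for every compactly supported normal field.

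**Theorem.** *Let $M^n$ be a Riemannian manifold such that either*

* *(a) $n=4$ and $M$ has positive isotropic curvature, or*
* *(b) $n\ge3$ and $M$ has positive complex sectional curvature.*

*Then no conformal minimal immersion $f:\mathbb C\to M$ is stable.*

### Previous results

Li [6, Theorems 2.6 and 2.7] proved this under the following additional hypotheses:

* $M$ is complete, and in case (a) orientable;
* the relevant curvatures are bounded below by a positive constant;
* the surface is *uniformly* conformally equivalent to $\mathbb C$, meaning that the induced metric $\lambda^2|dz|^2$ has $\inf\lambda>0$.

Both of his theorems are therefore special cases of the one above. His is the only earlier proof that I know.

For closed surfaces in PIC manifolds, Micallef and Moore [8] proved that minimal spheres are unstable. Fraser [2] and Fraser and Schoen [3] treated large tori. C. Li and Wang [5] recently proved that every closed oriented minimal surface has an unstable finite cover. Li's theorem would follow from the radius bound for stable disks conjectured by Gromov and Schoen, but Chow and Wang [1] have disproved that conjecture.

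### What is new

Li transfers the stability inequality to spaces with weights $e^{-\epsilon|z|}$ and proves a vanishing theorem there. He then shows that $\bar\partial$ is surjective on these spaces, by computing and estimating its Hilbert space adjoint and proving a density lemma in the graph norm. Finally, he uses the triviality of holomorphic bundles on open Riemann surfaces to construct a holomorphic section that contradicts the vanishing theorem.

We keep his idea of seeking a holomorphic section of the form $u-zw$, with $w$ obtained by the duality method of Hörmander [4]. Three observations remove the rest of the apparatus.

1. A cutoff at radius $r$ has gradient $O(1/r)$, which cancels the factor $z$. The cutoff error is then bounded by a tail of $\int|w|^2$, so no exponential weights are needed.
2. We need only one weak solution, for a compactly supported right-hand side. This requires no adjoint domains, no density lemma and no uniform lower bounds.
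3. The section $u$ need satisfy the Cauchy–Riemann equation only at one point. So no existence or triviality theorem for holomorphic bundles is needed.

The proof uses only the Riesz representation theorem, interior elliptic regularity and the standard complex form of the second variation formula. That formula is also Li's starting point. Its derivation is recalled in the appendix.

## 2. A lemma on the plane

Write $z=x+iy$. All integrals and $L^2$ norms $\|\cdot\|$ are taken with respect to $dx\,dy$, over $\mathbb C$ unless otherwise indicated. For a connection $\nabla$, put $\nabla_z=\frac12(\nabla_x-i\nabla_y)$ and $\nabla_{\bar z}=\frac12(\nabla_x+i\nabla_y)$. Hermitian products $\langle\cdot,\cdot\rangle$ are linear in the first variable.

**Lemma.** *Let $E\to\mathbb C$ be a smooth Hermitian vector bundle of positive rank with a metric connection $\nabla$. There is no continuous function $\rho>0$ such that both*
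$$\int\rho|t|^2\le\int|\nabla_{\bar z}t|^2 \tag{1}$$
*and*
$$\int\rho|t|^2\le\int|\nabla_{z}t|^2 \tag{2}$$
*hold for all $t\in C_c^\infty(E)$.*

**Proof.** Suppose that $\rho$ exists. Choose $u\in C_c^\infty(E)$ with $u(0)\neq0$ and $\nabla_{\bar z}u(0)=0$. For example, take $u=v-\bar z\,\nabla_{\bar z}v$ for any $v\in C_c^\infty(E)$ with $v(0)\ne0$. Then $g=z^{-1}\nabla_{\bar z}u$ is bounded and compactly supported, so $\|\rho^{-1/2}g\|<\infty$.

By the Cauchy–Schwarz inequality and (2),
$$\Big|\int\langle t,g\rangle\Big|\le\|\rho^{-1/2}g\|\,\|\nabla_zt\|\qquad\text{for all }t\in C_c^\infty(E).$$
Thus $\nabla_zt\mapsto-\int\langle t,g\rangle$ is a well-defined bounded linear functional on a subspace of $L^2(E)$. The Riesz theorem, applied to the closure of that subspace, gives $w\in L^2(E)$ with
$$\int\langle\nabla_zt,w\rangle=-\int\langle t,g\rangle\qquad\text{for all }t\in C_c^\infty(E).$$
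Since $\nabla$ is metric, this says that $\nabla_{\bar z}w=g$ in the sense of distributions.

Set
$$s=u-zw.$$
Then $\nabla_{\bar z}s=\nabla_{\bar z}u-zg=0$. In a local frame, $\nabla_{\bar z}$ is $\partial_{\bar z}$ plus a smooth matrix, so $s$ is smooth by elliptic regularity.

Fix $\chi\in C_c^\infty(\mathbb C)$ equal to $1$ on the unit disk, and let $\chi_r(z)=\chi(z/r)$. The constant $C=\sup|z\,\partial_{\bar z}\chi_r|$ does not depend on $r$. For large $r$, the section $u$ vanishes on $\{|z|\ge r\}$, so
$$\nabla_{\bar z}(\chi_rs)=(\partial_{\bar z}\chi_r)\,s=-(z\,\partial_{\bar z}\chi_r)\,w.$$
Applying (1) to $t=\chi_rs$ gives
$$\int_{|z|\le r}\rho|s|^2\le C^2\int_{|z|\ge r}|w|^2 .$$
The right side tends to $0$ as $r\to\infty$, so $s=0$. Hence $w=u/z$ almost everywhere. But $u(0)\neq0$, so $u/z$ is not square integrable near $0$. This contradicts $w\in L^2(E)$. ∎

## 3. Proof of the theorem

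Suppose that $f$ is stable. Let $N\to\mathbb C$ be its normal bundle, let $\nabla$ be the normal connection, and put $N_{\mathbb C}=N\otimes\mathbb C$. The complex stability inequality (see [2], [5, §2.1], or the appendix) gives
$$\int K(t,f_z)\le\int|\nabla_{\bar z}t|^2\qquad\text{for all }t\in C_c^\infty(N_{\mathbb C}). \tag{3}$$
Applying this to $\bar t$, and using $\nabla_{\bar z}\bar t=\overline{\nabla_zt}$, we also get
$$\int K(\bar t,f_z)\le\int|\nabla_{z}t|^2. \tag{4}$$

We choose a parallel subbundle $E\subset N_{\mathbb C}$ of positive rank such that $K(v,f_z)$ and $K(\bar v,f_z)$ are positive for every nonzero $v\in E$.

In case (b), take $E=N_{\mathbb C}$. This works because $f_z$ is nonzero and tangential, and so is linearly independent of every nonzero normal vector.

In case (a), $N$ has rank two, and it is orientable because $\mathbb C$ is contractible. Let $E$ be the line bundle spanned by $e_1-ie_2$, where $e_1,e_2$ is any oriented orthonormal frame of $N$. It is parallel, because it is an eigenbundle of the parallel rotation of $N$ through $\pi/2$. For nonzero $v\in E$, both $v$ and $\bar v$ are isotropic and normal. The vector $f_z$ is tangential, and it is isotropic because $f$ is conformal. So each of the pairs $v,f_z$ and $\bar v,f_z$ spans an isotropic plane, and PIC gives the required positivity.

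In either case, the function
$$\rho(z)=\min_{v\in E_z,\ |v|=1}\ \min\{K(v,f_z),\,K(\bar v,f_z)\}$$
is positive and continuous. By (3) and (4), it satisfies (1) and (2). This contradicts the lemma. ∎

## 4. Remarks

1. The plane cannot be replaced by the disk. An open hemisphere of a totally geodesic $S^2\subset S^4$ is stable.

2. The plane cannot be replaced by $\mathbb C\setminus\{0\}$ in case (a). Take a projective line $\gamma\subset\mathbb{RP}^3$, parametrized by arc length $\theta$, and consider the totally geodesic cylinder $\gamma\times\mathbb R$ in the PIC manifold $\mathbb{RP}^3\times\mathbb R$. In a parallel frame, normal fields satisfy $X(\theta+\pi,\tau)=-X(\theta,\tau)$. Fourier expansion in $\theta$ then shows that the second variation
$$\iint\big(|X_\theta|^2+|X_\tau|^2-|X|^2\big)\,d\theta\,d\tau$$
is nonnegative. Analogous stable tori are noted in [3].

3. Like [6], this paper makes no claim about PIC manifolds of dimension at least five. There, $N_{\mathbb C}$ need not have a nonzero parallel isotropic subbundle.

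## Appendix. The complex stability inequality

This is the standard computation, which goes back to [7, 8]. Let $D$ be the pullback of the Levi-Civita connection of $M$, and let $\top$ denote tangential projection. In conformal coordinates, the second variation of area along a compactly supported real normal field $X$ is
$$Q(X)=\int\sum_{a\in\{x,y\}}\Big(|\nabla_aX|^2-|(D_aX)^\top|^2-K(X,f_a)\Big).$$
For $t=X+iY\in C_c^\infty(N_{\mathbb C})$, the parallelogram law gives $Q(X)+Q(Y)=2(Q_++Q_-)$, where
$$Q_+=\int\Big(|\nabla_{\bar z}t|^2-|(D_zt)^\top|^2-K(t,f_z)\Big)$$
and $Q_-$ is the same expression with $z$ and $\bar z$ exchanged.

Integration by parts, followed by the first Bianchi identity, gives
$$\int\big(|D_{\bar z}t|^2-|D_zt|^2\big)=\int R(f_z,f_{\bar z},t,\bar t)=\int\big(K(t,f_z)-K(t,f_{\bar z})\big).$$
When $Dt$ is split into its normal and tangential parts, this identity reads $Q_+=Q_-$. Hence stability gives $4Q_+=Q(X)+Q(Y)\ge0$. Discarding the nonpositive term $-|(D_zt)^\top|^2$ yields (3).

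## References

1. T.-K. A. Chow and Y. Wang, *Rigidity and flexibility under positive isotropic curvature*, arXiv:2609.11702 (2026).
2. A. Fraser, *Fundamental groups of manifolds with positive isotropic curvature*, Ann. of Math. (2) **158** (2003), 345–354.
3. A. Fraser and R. Schoen, *Stability and largeness properties of minimal surfaces in higher codimension*, arXiv:2303.07423 (2023).
4. L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, North-Holland, 1973.
5. C. Li and Y. Wang, *Holomorphicity and sharp systolic estimates for stable minimal surfaces*, arXiv:2611.41897 (2026).
6. M. M.-C. Li, *On complete stable minimal surfaces in 4-manifolds with positive isotropic curvature*, arXiv:1011.1719 (2010).
7. M. J. Micallef, *Stable minimal surfaces in Euclidean space*, J. Differential Geom. **19** (1984), 57–84.
8. M. J. Micallef and J. D. Moore, *Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes*, Ann. of Math. (2) **127** (1988), 199–227.
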